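\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ES}{\emptyset}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\uhr}[1]{\!\upharpoonright_{#1}}
\newcommand{\Shigh}{\mbox{\rm\textsf{Shigh}}}
\newcommand{\BLR}{\mbox{\rm\textsf{BLR}}}
\newcommand{\Kuc}{Ku{\v c}era}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Superhighness by filling holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Kjos-Hanssen and Nies that some superhigh set is jump traceable. One greedy pass through the halting oracle computations yields a partial computable function whose completions share a jump trace. Writing $\ES''$ into its holes gives the required set. The same coding yields a short proof, without \Kuc\ coding, that some c.e.\ $K$-trivial set is not below all superhigh Martin-L\"of random sets.
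\end{abstract}

\maketitle

\section{Introduction}

The jump of a set can be measured by what it computes, or by how hard its values are to guess. A set $Z$ is \emph{superhigh} if $\ES''\ltt Z'$, a notion going back to Mohrherr \cite{Mo86}. Such a set is strong in the first sense. (Zhao \cite{Zhao}, with Yu, has recently characterized superhighness by domination.) Sets that are weak in the second sense were introduced by Nies \cite{Little}.

\begin{df}
Let $(\Phi_e)_{e\in\NN}$ list the Turing functionals, let $J^Z(e)\simeq\Phi_e^Z(e)$, and let $Z'$ be the domain of $J^Z$. A set $Z$ is \emph{jump traceable} if there are uniformly c.e.\ sets $T_e$, with $|T_e|$ computably bounded, such that $J^Z(e)\in T_e$ for all $e\in Z'$.
\end{df}

Kjos-Hanssen and Nies \cite[Theorem 2.1]{KN} showed that one set can have both properties, which settled a question of Cole and Simpson \cite{CS}. They rely on Mohrherr's jump inversion theorem for the truth-table degrees \cite{Mo84}. That theorem supplies superhighness. The trace is obtained by going back into its proof, an oracle construction that alternates between deciding the jump and coding, and running it on all possible oracle answers.

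Our proof in Section~\ref{s:jt} uses no jump inversion theorem, and never asks whether a computation can be made to converge. It is a computable construction with one rule, and the set to be coded takes no part in it. The trace is correct by definition, and each coded bit is a bit of $Z$. What is left to verify is one application of the pigeonhole principle.

The longest argument in \cite{KN} concerns $\Shigh^\Diamond$, the class of c.e.\ sets computed by every superhigh Martin-L\"of random (ML-random) set. It shows that this class omits a c.e.\ $K$-trivial set, by combining \Kuc\ coding with diagonalization on a tree of changing $\Pi^0_1$ classes. In Section~\ref{s:random} we replace the tree by a union bound. We do not revisit the results of \cite{KN} on weak $2$-randomness and prompt simplicity.

The closest earlier work to Section~\ref{s:jt} is Nies' perfect $\Pi^0_1$ class of jump traceable sets \cite{Little}. Our class is of a special kind, the completions of one partial function, so coding into it needs no tree of strings. Building such a function with movable markers on its holes is an idea of Martin and Pour-El \cite{MP}. Positions at which a set may be altered freely were studied as \emph{indifferent sets} by Figueira, Miller and Nies \cite{FMN} for randomness, and by Day \cite{Day} for genericity. Both of our proofs find indifferent positions that can be approximated with computably many changes.

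\medskip
\noindent{\it Notation.} We identify sets with their characteristic functions. As in \cite{KN}, $f(n)=\lim^{\rm comp}_s f(n,s)$ means that the limit is $f(n)$ and that the number of changes in $f(n,0),f(n,1),\dots$ is bounded by a computable function of $n$. If the approximation is computable, we call $f$ \emph{$\omega$-c.e.} For a string $\sigma$, the statement $J^\sigma(e)\!\downarrow$ means that the computation halts within $|\sigma|$ steps and only queries numbers below $|\sigma|$.

All our decoding is done by the following standard fact (see \cite{CS}).

\begin{fact}\label{decode}
If $G(n)=\lim^{\rm comp}_s f(n,s)$ for a $\{0,1\}$-valued $f\leT Z$, then $G\ltt Z'$. In particular, this holds if $G(n)=Z(p(n))$ for an $\omega$-c.e.\ function $p$.
\end{fact}

\begin{proof}
Let $b(n)$ be the computable bound. Ask $Z'$ whether $f(n,0)=1$ and, for each $k=1,\dots,b(n)$, whether $f(n,\cdot)$ changes at least $k$ times. Then $G(n)$ is the parity of the number of positive answers. For the second statement take $f(n,s)=Z(p(n,s))$.
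\end{proof}

\section{A superhigh jump traceable set}\label{s:jt}

We prove the theorem of Kjos-Hanssen and Nies with an arbitrary set in place of $\ES''$.

\begin{thm}\label{main}
For each set $G$ there is a jump traceable set $Z$ such that $G\ltt Z'$. In particular, some superhigh set is jump traceable.
\end{thm}

\begin{proof}
A \emph{request of index $e$} is a pair $(e,\sigma)$ such that $J^\sigma(e)\!\downarrow$, but $J^\rho(e)\!\uparrow$ for all proper prefixes $\rho$ of $\sigma$. The set of requests is computable, and distinct requests of the same index have incomparable strings.

We enumerate a partial function $\psi\colon\NN\to\{0,1\}$, initially empty. At any stage, the \emph{holes} are the numbers where $\psi$ is still undefined. Go through the requests once, one per stage, applying this rule:

\begin{quote}
If $\sigma$ agrees with the current $\psi$ wherever both are defined, \emph{accept} $(e,\sigma)$, and set $\psi(x)=\sigma(x)$ for every hole $x<|\sigma|$ except the first $e$ holes.
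\end{quote}

\noindent{\bf Claim.} {\it The number $a_e$ of accepted requests of index less than $e$ is less than $2^{e^2}$.}

\smallskip
We use induction, starting with $a_0=0$. Only these $a_e$ acceptances can fill one of the first $e$ holes. They cut the construction into at most $a_e+1$ periods, and in each period the set $H$ of the first $e$ holes is constant. Suppose that $(e,\sigma)$ and later $(e,\tau)$ are accepted in one period. The two strings disagree somewhere. They cannot disagree outside $H$, since there $\psi$ has copied $\sigma$, and $\tau$ agrees with $\psi$. So $\sigma0^\infty$ and $\tau0^\infty$ differ on $H$. Thus each period has at most $2^e$ acceptances of index $e$, and
\[
a_{e+1}+1\le(2^e+1)(a_e+1)\le 2^{(e+1)^2}.
\]
This proves the claim.

\smallskip
Let $p(0,s)<p(1,s)<\cdots$ be the holes at stage $s$. Since $p(n,s)$ changes at most $a_{n+1}$ times, its limit $p(n)$ is $\omega$-c.e., and $p$ lists the permanent holes. Complete $\psi$ to a set $Z$ by putting $Z(p(n))=G(n)$. Then $G\ltt Z'$ by Fact~\ref{decode}.

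Finally let $T_e=\{J^\sigma(e)\colon (e,\sigma)\text{ is accepted}\}$. These sets are uniformly c.e., and $|T_e|<2^{(e+1)^2}$. If $J^Z(e)\!\downarrow$, then some prefix $\sigma$ of $Z$ forms a request $(e,\sigma)$. It is accepted because $Z$ extends $\psi$. Hence $J^Z(e)\in T_e$.
\end{proof}

The question of Cole and Simpson is now answered just as in \cite{KN}. Let $\BLR(A)$ consist of the functions $\lim^{\rm comp}_s f(n,s)$ with $f\leT A$.

\begin{cor}
There is a superhigh set $Z$ with $\BLR(\ES')\not\subseteq\BLR(Z)$.
\end{cor}

\begin{proof}
Take $Z$ superhigh and jump traceable. If the inclusion held, then $J^{\ES'}$ would have a $Z$-c.e.\ trace with computable indices and a computable size bound \cite[Lemma 6.8]{CS}. This relation between oracles is transitive \cite[8.4.14]{book}, so $\ES'$ would be jump traceable, which it is not.
\end{proof}

The proof in \cite{KN} gives two further pieces of information: the bound $4^e$ for the trace, and $Z'\equiv_{\rm tt}G$ when $\ES'\ltt G$. Neither is needed for Theorem~\ref{main}, but both can be read off our construction, the first in a stronger form.

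\begin{remark}\label{bound}
\emph{For any computable, nondecreasing, unbounded $g\ge1$, we can achieve $|T_e|\le(e+1)g(e)$.} For $g(e)=2^e$ this is at most $4^e$.

Put $e_0=0$ and $N_0=1$. Let $e_{k+1}>e_k$ be least with $g(e_{k+1})\ge2^{2k+1}N_k$, and let $N_{k+1}=2^k(e_{k+1}+1)N_k$. When $e_k\le e<e_{k+1}$, let a request of index $e$ spare only the first $k$ holes. The argument for the Claim shows inductively that fewer than $N_k$ requests of index less than $e_k$ are accepted, and that at most $2^kN_k$ are accepted for each index in $[e_k,e_{k+1})$. So $p$ is still $\omega$-c.e. Also $|T_e|\le1$ for $e<e_1$, while for $e_{k+1}\le e<e_{k+2}$,
\[
|T_e|\le2^{k+1}N_{k+1}=2^{2k+1}N_k(e_{k+1}+1)\le g(e)(e+1).
\]
\end{remark}

\begin{remark}
\emph{In both versions, $Z'\equiv_{\rm tt}G\oplus\ES'$.}

Only $Z'\ltt G\oplus\ES'$ needs proof. Suppose that requests of index $e$ spare $k$ holes. Consider the finite state of the construction just after the last acceptance that spares at most $k$ holes (or the initial state, if there is none). It is an $\omega$-c.e.\ function of $e$. For each accepted $(e,\sigma)$, the holes below $|\sigma|$ in this state are among the first $k$, and these are permanent. So the state and $G\uhr k$ determine whether some such $\sigma$ is a prefix of $Z$, that is, whether $e\in Z'$. Thus $Z'(e)$ is given by a truth table applied to $G\uhr k$. The entries of the table are $\omega$-c.e., hence truth-table reducible to $\ES'$ by Fact~\ref{decode}.
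\end{remark}

\section{Superhigh random sets and $K$-triviality}\label{s:random}

Let $\lambda$ be the fair-coin measure on $2^\NN$, and let $K$ be prefix-free complexity. A set $B$ is \emph{$K$-trivial} if $K(B\uhr w)\le K(w)+O(1)$. A nonempty $\Pi^0_1$ class of ML-random sets has positive measure, so the following includes \cite[Theorem 3.6]{KN}. It also makes $B$ independent of the class.

\begin{thm}\label{random}
There is a c.e.\ $K$-trivial set $B$ with the following property. For each $\Pi^0_1$ class $S$ of positive measure and each set $G$, some $Z\in S$ satisfies $G\ltt Z'$ and $B\not\leT Z$.
\end{thm}

Taking $G=\ES''$ and a nonempty $\Pi^0_1$ class of ML-random sets, we obtain:

\begin{cor}
Some c.e.\ $K$-trivial set lies outside $\Shigh^\Diamond$.
\end{cor}

More is known about this class. Greenberg, Hirschfeldt and Nies \cite{GHN} showed by a golden run argument that $\Shigh^\Diamond$ consists exactly of the strongly jump traceable c.e.\ sets. We use none of that work.

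By a \emph{test} we mean a sequence of $\Sigma^0_1$ classes $U_e$ with $\lambda U_e\le4^{-e}$ whose indices form an $\omega$-c.e.\ function of $e$. Apart from the rate, this is a Demuth test. The proof has two independent parts: we cover the oracles computing $B$ by a test, and then we code $G$ while avoiding that test. This division follows \Kuc\ and Nies \cite{KuN} and Nies \cite[Section 4]{Below}. The latter shows that every Demuth test is passed by a superhigh ML-random set, so the point of Lemma~\ref{code} below is its proof.

For the first part we need the usual cost function $c(x,s)=\sum_{x<w\le s}2^{-K_s(w)}$, where $K_s$ is a computable nonincreasing approximation to $K$.

\begin{fact}[{\cite{DHNS}; see \cite[Section 5.3]{book}}]\label{cost}
Suppose that $B$ has a computable enumeration for which the sum of $c(x,s)$, over all $x,s$ such that $x$ enters $B$ at stage $s$, is finite. Then $B$ is $K$-trivial.
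\end{fact}

\begin{lemma}\label{cover}
There are a c.e.\ $K$-trivial set $B$ and a test $(U_e)$ such that $\Phi_e^Z=B$ implies $Z\in U_e$.
\end{lemma}

\begin{proof}
Fix a computable pairing function with $\la e,s\ra\ge s$. For each $e$ we keep a finite set $F$, initially empty, and a witness $x$, initially $\la e,0\ra$. The current version of $U_e$ is
\[
\{Z\colon \Phi_e^Z(x)=0\text{ and }\Phi_e^Z(y)=1\text{ for all }y\in F\}.
\]
At each stage $s>e$ do the following.
\begin{itemize}
\item[(a)] If $c(x,s)>8^{-e}$, replace the witness by $\la e,s\ra$.
\item[(b)] Otherwise, if the stage $s$ approximation to the current version has measure greater than $4^{-e}$, put $x$ into both $B$ and $F$, and replace the witness by $\la e,s\ra$.
\end{itemize}
The intervals $(x,s]$ belonging to different occurrences of (a) are disjoint, and $\sum_w2^{-K(w)}\le1$. So (a) occurs at most $8^e$ times. A version abandoned through (b) is disjoint from all later ones, since they require $\Phi_e^Z(x)=1$. So (b) occurs at most $4^e$ times.

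The final versions therefore form a test. The total cost is at most $\sum_e4^e8^{-e}=2$, so $B$ is $K$-trivial by Fact~\ref{cost}. No number is chosen twice as a witness. Hence the final $x$ is outside $B$, while $F\subseteq B$, and $\Phi_e^Z=B$ implies $Z\in U_e$.
\end{proof}

For the second part we approximate the test by clopen sets, a familiar step for Demuth tests (compare \cite{BDGNT}). We put the $n$-th hole beyond all bits that matter to the $n$-th clopen set, and choose the bits outside the holes at random.

\begin{lemma}\label{code}
Let $S$ be a $\Pi^0_1$ class, let $(U_e)$ be a test, and suppose that $8\cdot4^{-k}<\lambda S$. For each $G$ there is $Z\in S\setminus\bigcup_{e\ge k}U_e$ with $G\ltt Z'$.
\end{lemma}

\begin{proof}
Put $\varepsilon_n=4^{-k-n}$ and
\[
V_n=(2^\NN\setminus S)\cup\bigcup_{i<n}U_{k+i}.
\]
Let $V_{n,t}$ be the union of the stage $t$ clopen approximations to these $n+1$ open classes. It increases with both $n$ and $t$.

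We first find $t(n)\ge n$ such that $C_n=V_{n,t(n)}$ satisfies $\lambda(V_n\setminus C_n)\le\varepsilon_n$. Working with the current indices for $U_k,\dots,U_{k+n-1}$, start with $t=n$. Reset $t$ to $s$ at any stage $s>t$ at which $\lambda(V_{n,s}\setminus V_{n,t})>\varepsilon_n$. Start again whenever an index changes. There are at most $1/\varepsilon_n$ resets per start, so a canonical code for $C_n$ is an $\omega$-c.e.\ function of $n$. Since $V_{n,n}\subseteq C_n\subseteq V_n$, we have $\bigcup_nC_n=\bigcup_nV_n$. Moreover,
\[
\lambda(C_{n+1}\setminus C_n)\le\lambda U_{k+n}+\lambda(V_n\setminus C_n)\le2\varepsilon_n.
\]

Let $p(n)$ be the least number exceeding all earlier $p(i)$ such that membership in $C_n$ depends only on the bits below $p(n)$. It is computed from $C_0,\dots,C_n$, so $p$ is $\omega$-c.e. For a set $X$, let $X^G$ be the result of overwriting bit $p(n)$ by $G(n)$ for every $n$.

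If a class $D$ depends only on the bits below $p(n)$, then
\[
\lambda\{X\colon X^G\in D\}\le2^n\lambda D,
\]
because the left side is the probability of $D$ conditional on the values of $n$ bits. Apply this to $C_0$ and to each $C_{n+1}\setminus C_n$. The probability that $X^G\in\bigcup_nC_n$ is then at most
\[
(1-\lambda S)+\sum_n2^{n+1}\cdot2\varepsilon_n=1-\lambda S+8\cdot4^{-k}<1.
\]
So some $Z=X^G$ lies outside every $V_n$. As $G(n)=Z(p(n))$, Fact~\ref{decode} gives $G\ltt Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Take $B$ and $(U_e)$ from Lemma~\ref{cover}. Given $S$ and $G$, choose $k$ and $Z$ as in Lemma~\ref{code}. Every Turing functional has an index $e\ge k$, and $Z\notin U_e$ for all such $e$. Hence $B\not\leT Z$.
\end{proof}

\end{document}
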